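\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}

\title{Two-Derivative Supergravity to All Orders in the Fermions}
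\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines when a two-derivative supergravity action in dimension $D\geq4$, known to be supersymmetric only to lowest order in the fermions, can be made exactly supersymmetric. We prove that this is possible if and only if the numbers of bosonic and fermionic polarizations agree. The four-fermion terms are then unique, the supersymmetry algebra closes on shell, and the same terms complete every gauging or massive deformation of the theory. The proof is the same for all dimensions and matter contents and uses no Fierz identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Local supersymmetry is what makes a theory of gravitons and gravitini a gauge theory. The first-class property of the constraints, the reduced phase space and the BV and BFV actions all require the action to be exactly invariant. For $N=1$, $D=4$ supergravity these structures have been studied by Cattaneo and Fila-Robattino \cite{CFR25,CFR26}, with repeated use of the Fierz identities of four-dimensional Majorana spinors.

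In this paper we answer the question that precedes any such analysis for a general supergravity, namely whether an exactly invariant action exists.

Supergravities are usually found by the Noether procedure. One writes the action up to terms quadratic in the fermions and checks that the part of its variation linear in the fermions vanishes. The remaining cubic and quintic terms are much harder. They were cancelled for simple supergravity in \cite{FvNF76,DZ76} and in eleven dimensions in \cite{CJS78}. Complete theories are also available, among others, for the $SO(8)$ gauging \cite{dWN82}, for the $N=4$ gaugings in four dimensions \cite{DLNT23}, and for $N=1$ in ten dimensions, where a direct proof was recently given in \cite{KSV24}. Each of these works, in components or in superspace, treats one family of theories using the identities of its own spinors.

Many other constructions stop at the lowest order. For instance, the general maximal gauged supergravities in five and seven dimensions are given up to quartic terms \cite{dWST05,SW05}, and \cite{dWST05} records the expectation that these terms do not depend on the gauge coupling. We know of no general theorem that justifies stopping there. Some hypothesis is needed: Einstein gravity coupled to Rarita--Schwinger fields passes the lowest-order test in every dimension and for any number of gravitini.

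We show that the missing hypothesis is a single numerical condition. Consider a two-derivative theory in dimension $D\geq4$ that passes the two usual lowest-order tests, invariance of the action and closure on the bosons. Theorem \ref{thm: main} states that \emph{it has an exactly supersymmetric completion if and only if it has as many bosonic as fermionic polarizations}. The completion is unique and its algebra closes on shell. Theorem \ref{thm: gauged} states that \emph{the same higher-fermion terms complete every gauging that passes the lowest-order tests}. Writing $L$ and $T$ for the corrections to the Lagrangian and to the transformation rules, the two results fit in the diagram
\[\begin{tikzcd}[column sep=huge]
\text{truncated theory} \arrow[r,"\text{gauging}"] \arrow[d,"{(L,T)}"'] & \text{truncated gauged theory} \arrow[d,"{(L,T)}"]\\
\text{exact theory} \arrow[r,"\text{gauging}"] & \text{exact gauged theory.}
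\end{tikzcd}\]
In particular the expectation of \cite{dWST05} is correct (Corollary \ref{cor: maximal}).

The proof rests on one consequence of the counting. If a constant supersymmetry $\ep$ has nonzero square, then every value of the spin-$\frac12$ fields is the $\ep$-variation of some bosonic configuration. This lets us solve for their quartic coupling separately for each such $\ep$. The answer is holomorphic and homogeneous of degree zero in $\ep$, and the excluded spinors form a variety of codimension at least two. Hence the answer does not depend on $\ep$. The terms involving the gravitino are controlled by a vanishing result for three-fermion vertices and by the positivity of $\bar\ep\gamma^0\ep$.

Several ideas are borrowed. That Bose--Fermi matching and the required Fierz identity hold in the same cases is a classical observation for super Yang--Mills theories \cite{BSS77} and super $p$-branes \cite{AETW87}. The treatment of obstructions through consistency conditions is in the spirit of \cite{BH93}. The argument for three-fermion vertices is a version of the supersymmetric Ward identities of \cite{GPvN77}. The variety of square-zero supersymmetries is the nilpotence variety of \cite{ESW21}.

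\subsection*{Structure of the paper}
Section \ref{sec: review} recalls the output of the Noether procedure at lowest order and fixes our hypotheses.

Section \ref{sec: ungauged} constructs the completion of an ungauged theory and proves uniqueness and closure.

Section \ref{sec: gauged} treats gaugings and applies the result to maximal supergravity.

The technical results, all of which concern free fields, are proved in Appendices \ref{app: tools} and \ref{app: module}. They do not depend on Sections \ref{sec: ungauged} and \ref{sec: gauged}.

\section{Review of the Noether procedure}\label{sec: review}

\subsection{The fields}
Let $V=\mathbb{R}^{1,D-1}$ with $D\geq4$ and $\eta=\mathrm{diag}(-1,1,\dots,1)$. A \emph{spinor space} is a finite-dimensional real vector space $\sS$ with symmetric maps $\gamma^a\colon\sS\to\sS^*$ and $\gamma^a\colon\sS^*\to\sS$ such that $\gamma^a\gamma^b+\gamma^b\gamma^a=-2\eta^{ab}$ and the form $\bar x\gamma^0y:=\langle x,\gamma^0y\rangle$ is positive definite. Every finite sum of real irreducible spinor representations has such a structure \cite{Del99}. The forms $\bar x\gamma^{abc}y$ are skew, and $\dim\sS\geq4$ if $\sS\neq0$.

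We fix two spinor spaces, $\sS\neq0$ for the gravitini and $\sS'$ for the spin-$\frac12$ fields. The fermions, in frame components, form an odd field
\[
\Psi=(\psi_a,\chi)\quad\text{with values in}\quad \sU:=(V^*\otimes\sS)\oplus\sS'.
\]
The components of $u\in\sU$ are written $(u_a,u')$. For $\zeta\in\sS$, let $\zeta^{(a)}\in\sU$ be the element whose only nonzero component is $u_a=\zeta$. Set
\[
\sigma^a(u,v):=\bar u_b\gamma^{abc}v_c+\bar u'\gamma^av',\qquad \sigma(p):=p_a\sigma^a,\qquad \kappa(p)\zeta:=p_a\zeta^{(a)}.
\]
The forms $\sigma^a$ are symmetric, and we also view them as maps $\sU\to\sU^*$. The free equation is $\sigma(\partial)\Psi=0$, with gauge symmetry $\delta\Psi=\kappa(\partial)\zeta$.

The bosons $\Phi=(e,\phi,A)$ are a coframe, scalars with values in an open subset of $\mathbb{R}^{n_0}$, and finitely many potentials $A^I$ of form degrees $1\leq d_I\leq D-2$. The field strengths are $F^I=dA^I+P^I_J(A)\wedge dA^J$, where the $P^I_J$ are wedge polynomials without constant term. They are invariant under gauge transformations $\delta_\lambda A^I=d\lambda^I+\cdots$, where the dots are wedge polynomials with one derivative that vanish at $A=0$. We write $F$ for the list of frame components of $d\phi$ and of the $F^I$.

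A \emph{vacuum} is a configuration with $e^a=dx^a$, constant $\phi$ and $A=0$. Evaluating an expression at a vacuum leaves the spinor fields arbitrary. The numbers of polarizations, that is, of plane-wave solutions of the free equations modulo gauge at a fixed nonzero complex null momentum, are
\[
n_B=\tfrac12D(D-3)+n_0+\sum_I\binom{D-2}{d_I},\qquad n_F=\tfrac12\big((D-3)\dim\sS+\dim\sS'\big).
\]

The supersymmetry parameter $\ep$ is an even field with values in $\sS$, so that supersymmetry is an odd vector field on the space of fields. A \emph{covariant expression} is a Lorentz equivariant polynomial in $F$, the curvature, $\Psi$, $\ep$ and their Levi-Civita derivatives $\nabla$, with coefficients smooth in $\phi$. Its \emph{order} counts $\nabla$ and $F$ once and the curvature twice. An expression is \emph{of type} $\ep\ep\Psi$ if it is quadratic in $\ep$, linear in $\Psi$ and free of their derivatives, and similarly for other types. Integrals include the volume form of $e$. An equality of integrals is an equality of densities modulo total derivatives.

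\subsection{Truncated supergravities}
\begin{definition}\label{def: truncated}
An (ungauged) \emph{truncated supergravity} consists of the following data.
\begin{itemize}
\item A bosonic action $S_0$, invariant under diffeomorphisms, local Lorentz transformations and the $\delta_\lambda$. It is the sum of the Einstein--Hilbert term, a covariant quadratic form in $F$, and two-derivative Chern--Simons terms for the $A^I$. Its expansion around each vacuum begins with the standard nondegenerate free actions.
\item A fermionic action $S_2=\frac12\int\big(\sigma^a(\Psi,\nabla_a\Psi)+N(\Psi,\Psi)\big)$, where the skew form $N$ is covariant and linear in $F$.
\item Odd evolutionary vector fields $Q_-$ and $Q_+$ with
\[
Q_-\Phi=0,\qquad Q_-\Psi=K\ep:=\kappa(\nabla)\ep+k\ep,\qquad Q_+\Phi=R(\ep,\Psi).
\]
Here $k\colon\sS\to\sU$ is covariant and linear in $F$, and $R$ is of type $\ep\Psi$ with coefficients depending on the undifferentiated bosons. The induced variations of $e$, $\phi$ and $F$ are covariant.
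\end{itemize}
These data are required to satisfy
\begin{align}
&Q_+S_0+Q_-S_2=0,\label{eq: T1}\\
&Q_-Q_+\Phi=G\Phi,\qquad G:=\mathrm{L}^\omega_\xi+\delta_\Lambda+\delta_\lambda,\qquad \xi^a=c\,\bar\ep\gamma^a\ep.\label{eq: T2}
\end{align}
In \eqref{eq: T2}, $c\neq0$ is a constant, $\mathrm{L}^\omega_\xi$ is the Lorentz covariant Lie derivative, $\delta_\Lambda$ is a Lorentz rotation with covariant parameter of order one, and $\lambda$ contains no derivatives.
\end{definition}

We write $k'$ for the component of $k$ in $\sS'$, so that $Q_-\chi=k'\ep$. The field equations of the truncated theory are $E_\Phi:=\delta S_0/\delta\Phi$ and $E_\Psi$, where $u\cdot E_\Psi:=\sigma^a(u,\nabla_a\Psi)+N(u,\Psi)$.

Conditions \eqref{eq: T1} and \eqref{eq: T2} do not involve $Q_+\Psi$. If $\nabla$ and $F$ have dimension $1$, $\Psi$ has dimension $\frac12$ and $\ep$ has dimension $-\frac12$, the only covariant terms of higher degree in $\Psi$ that can be added are
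\[
S_4=\int L\qquad\text{and}\qquad Q_+\Psi=T,
\]
with $L$ and $T$ covariant of order zero, of types $\Psi^4$ and $\ep\Psi\Psi$. For such a pair put $S=S_0+S_2+S_4$ and $Q=Q_-+Q_+$. Then
\begin{equation}\label{eq: QS}
QS=\Delta_3+\Delta_5,\qquad \Delta_3:=Q_+S_2+Q_-S_4,\qquad \Delta_5:=Q_+S_4,
\end{equation}
where the subscripts give the degree in $\Psi$.

\begin{definition}
A \emph{completion} is a pair $(L,T)$ as above such that $QS=0$.
\end{definition}

For an odd $\sS$-valued expression $\vartheta$, we write $Q_\vartheta$ for the even vector field obtained from $Q$ by replacing $\ep$ with $\vartheta$.

\subsection{Gaugings and massive deformations}
Minimal couplings, St\"uckelberg couplings, fermion shifts and scalar potentials all come with a parameter $m$ of dimension one. In the embedding tensor formalism they may also bring in further potentials $B$, which drop out of the action at $m=0$. The list $B$ may be empty.

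\begin{definition}\label{def: gauging}
A \emph{gauging} of a truncated supergravity enlarges the bosons to $\Phi=(e,\phi,A,B)$, extends $R$ to $B$, and replaces
\[
S_0\mapsto S_0+mS_0^{(1)}+m^2S_0^{(2)},\qquad N\mapsto N+mN_1,\qquad k\mapsto k+mk_1.
\]
The new terms are Lorentz covariant. The density of $S_0^{(1)}$ is linear in the first derivatives of the bosons, while $S_0^{(2)}$, $N_1$ and $k_1$ depend on the undifferentiated bosons. We require the following.
\begin{enumerate}
\item Equation \eqref{eq: T1} holds for all $m$.
\item There is a bosonic gauge transformation $G^m$, quadratic in $\ep$, which preserves $S_0$ and $S_2$ and acts on $\Phi$ independently of $\Psi$. The difference $G^m\Psi-G\Psi$ is $m$ times an expression of type $\ep\ep\Psi$ in the undifferentiated fields. Moreover $Q_-Q_+=G^m$ on $e,\phi,A$, and $\Upsilon:=Q_-Q_+B-G^mB$ contains no derivatives of $\ep$ and at most first derivatives of the bosons.
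\item The affine map sending the first derivatives of $B$ at a point to $\delta S_0^{(1)}/\delta B$, all other variables being fixed, is onto.
\end{enumerate}
\end{definition}

The last condition says that the fields $B$ have nondegenerate first-order kinetic terms. In a gauging, $F$ still denotes the field strengths of the ungauged theory, whereas $S_0$, $S_2$, $N$, $k$, $K$, $E_\Phi$ and $E_\Psi$ include the new terms. Equation \eqref{eq: QS} remains valid.

\section{The completion of ungauged supergravity}\label{sec: ungauged}

\begin{theorem}\label{thm: main}
Every truncated supergravity in dimension $D\geq4$ satisfies $n_B\leq n_F$. It has a completion if and only if $n_B=n_F$. The completion is unique, and its algebra closes on shell:
\begin{equation}\label{eq: closure}
Q^2=G+\delta_{\Lambda'}+Q_\vartheta+\Big(\mu\frac{\delta S}{\delta\Psi}\Big)\cdot\frac{\delta}{\delta\Psi}.
\end{equation}
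Here the Lorentz parameter $\Lambda'$, the supersymmetry parameter $\vartheta$ and the symmetric map $\mu\colon\sU^*\to\sU$ are of order zero, of types $\ep\ep\Psi\Psi$, $\ep\ep\Psi$ and $\ep\ep$.
\end{theorem}

The proof takes up this section. We first translate the counting into a property of the free theory. We then remove the terms of $\Delta_3$ containing $\nabla\Psi$, next those containing $F$, and finally show that $\Delta_5$ vanishes by itself.

\subsection{The free theory}
Fix a vacuum, and let $b$ be the fluctuation of $\Phi$ around it. For constant $\ep\in\sS_\CC$, the expansion of $Q$ in $(b,\Psi)$ begins with a linear vector field
\[
\bq b=r\Psi,\qquad \bq\Psi=q(\partial)b,
\]
where $r$ is a constant matrix and $q(p)$ is linear in $p$. Both are linear in $\ep$. Linearizing \eqref{eq: T2} gives
\begin{equation}\label{eq: q2 bosons}
rq(\partial)b=\xi\cdot\partial\, b+(\text{linearized gauge transformation}),
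\end{equation}
with gauge parameters that are linear differential expressions in $b$. (The constant part $\lambda_0$ of $\lambda$ contributes terms $\lambda_0\wedge dA$, which are exact.)

\begin{lemma}\label{lem: free}
One has $n_B\leq n_F$. Equality holds if and only if for each constant $\ep$ there are constant matrices $\vartheta$ and $\mu$ with
\begin{equation}\label{eq: q2 fermions}
q(p)r=\xi\cdot p+\kappa(p)\vartheta+\mu\sigma(p).
\end{equation}
In that case the map $F\mapsto k'(F)\ep$ is onto $\sS'_\CC$ whenever $\xi(\ep)\neq0$. In particular the real map is onto $\sS'$ for each real $\ep\neq0$.
\end{lemma}

\begin{proof}
Let $\sigma_B(p)$ be the symbol of the free bosonic equations. The quadratic part of \eqref{eq: T1} reads
\begin{equation}\label{eq: intertwine}
\sigma(p)q(p)=\pm r^t\sigma_B(p).
\end{equation}
By this equation and its transpose, $q(p)$ and $r$ map plane-wave solutions to plane-wave solutions. A pure gauge $b$ has vanishing linearized $F$ and exact linearized spin connection, so $q(p)b\in\im\kappa(p)$. Polarizing \eqref{eq: T2} in $\ep$ at the vacuum, with one argument constant, shows that $r\kappa(p)\zeta$ is pure gauge. Thus $q(p)$ and $r$ act on the spaces of polarizations.

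Let $p\neq0$ be null. The Clifford relation gives $p_a\gamma^a\neq0$, so $\xi\cdot p\neq0$ for generic $\ep$. By \eqref{eq: q2 bosons}, $rq(p)=\xi\cdot p$ on bosonic polarizations, and therefore $n_B\leq n_F$. In the same way \eqref{eq: q2 fermions} implies $n_F\leq n_B$.

Suppose that $n_B=n_F$. Then $q(p)r=\xi\cdot p$ on fermionic polarizations for generic $\ep$, hence for all $\ep$. So $w(p):=q(p)r-\xi\cdot p$ maps $\ker\sigma(p)$ into $\im\kappa(p)$ for null $p\neq0$. The same is true for $p^2\neq0$, because $w(p)$ preserves $\ker\sigma(p)$, which equals $\im\kappa(p)$ by Lemma \ref{lem: symbol}. Lemma \ref{lem: plane waves} now gives \eqref{eq: q2 fermions}.

Finally, let $\xi(\ep)\neq0$, let $p$ be null with $\xi\cdot p\neq0$, and let $p_a\gamma^a\chi=0$. Apply \eqref{eq: q2 fermions} to $u=(0,\chi)$. Its component in $\sS'_\CC$ is $k'(F)\ep=(\xi\cdot p)\chi$, with $F$ the field strength of the plane wave $ru$. Hence the image of $F\mapsto k'(F)\ep$ contains $p_a\gamma^a(\sS'_\CC)^*$ for all such $p$. These $p$ span $V_\CC^*$ and $\gamma^0$ is invertible, so the map is onto. For real $\ep\neq0$ one has $\xi^0\neq0$.
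\end{proof}

\subsection{The consistency condition}
The next lemma is stated also for gaugings. In the ungauged case, read $G^m=G$ and $\Upsilon=0$.

\begin{lemma}\label{lem: consistency}
For every pair $(L,T)$,
\begin{equation}\label{eq: consistency}
Q_-\Delta_3=\int\big(X\cdot E_\Psi+y\big),
\end{equation}
where
\[
X:=\big([Q_-,Q_+]-G^m\big)\Psi,\qquad y:=(Q_+^2\Phi)\cdot E_\Phi+\Upsilon\cdot\frac{\delta S_2}{\delta B}.
\]
The expression $y$ is of type $\ep\ep\Psi\Psi$. In the ungauged theory, and in a gauging with $m\neq0$, it vanishes at every point where $E_\Phi$ does.
\end{lemma}

\begin{proof}
Since $Q_-^2=0$, equation \eqref{eq: T1} gives
\[
Q_-\Delta_3=[Q_-,Q_+]S_2-Q_+Q_-S_2=[Q_-,Q_+]S_2+Q_+^2S_0.
\]
Subtracting $G^mS_2=0$ yields \eqref{eq: consistency}. The expression $\delta S_2/\delta B$ is of type $\Psi\Psi$, so $y$ has the stated type.

Next, $Q_-Q_+S_0=-Q_-^2S_2=0$ and $G^mS_0=0$ imply $\int\Upsilon\cdot E_B=0$, where $E_B=\delta S_0/\delta B$. As $\ep$ is arbitrary and undifferentiated, $\Upsilon\cdot E_B=0$ pointwise. Differentiate this identity with respect to the first derivatives of $B$ at a point where $E_B=0$. For $m\neq0$, Definition \ref{def: gauging}(3) gives $\Upsilon=0$ there.
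\end{proof}

In the ungauged theory $X$ is covariant of order one, quadratic in $\ep$ and linear in $\Psi$. A gauging adds to it $m$ times an expression of type $\ep\ep\Psi$.

We can already prove that the counting is necessary. If $\Delta_3=0$, then \eqref{eq: consistency} at a vacuum reads $\int X\cdot\sigma(\partial)\Psi=0$. By Lemma \ref{lem: gauge symmetries}, $X$ is a linearized gauge transformation plus a multiple of the free equation. For constant $\ep$ one has $X=(q(\partial)r-\xi\cdot\partial)\Psi$ at the vacuum. Hence \eqref{eq: q2 fermions} holds, and $n_B=n_F$.

\emph{From now on we assume $n_B=n_F$.}

\subsection{The cubic terms with a derivative}
\begin{proposition}\label{prop: derivative}
There is a pair $(L,T)$ for which the density of $\Delta_3$ is covariant, linear in $F$ and of type $\ep\Psi^3$.
\end{proposition}

\begin{proof}
Start with $L=T=0$. Then $\Delta_3=Q_+S_2$ is covariant of order one. Integrate by parts so that $\ep$ is undifferentiated, and let $J_\ep(\Psi,\Psi,\Psi)$ be the resulting density at a vacuum. It consists of the terms with a derivative of $\Psi$. We write $\approx$ for equality modulo total derivatives and the ideal generated by the free equations and their derivatives.

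At the vacuum, \eqref{eq: consistency} gives
\begin{equation}\label{eq: C0}
J_\ep(\kappa(\partial)\ep,\Psi,\Psi)\approx0
\end{equation}
for an arbitrary function $\ep$. Polarizing and taking one argument constant, we get
\begin{equation}\label{eq: J gauge}
J_\ep(\kappa(\partial)\zeta,\Psi,\Psi)\approx0\qquad\text{for constant $\ep$ and arbitrary $\zeta$.}
\end{equation}

\emph{Step 1: $J_\ep\approx0$ for constant $\ep$.} Let $S^{[3]}$ be the part of the density of $S_0+S_2$ that is cubic in $(b,\Psi)$. Its variation under any linearized gauge transformation is $\approx0$. For the bosonic ones this follows from the gauge invariance of $S_0+S_2$. For $\delta\Psi=\kappa(\partial)\ep$ it is the part of \eqref{eq: QS} quadratic in $(b,\Psi)$. By \eqref{eq: q2 bosons} and \eqref{eq: q2 fermions} we conclude that $\bq^2S^{[3]}\approx0$.

For constant $\ep$, the part of \eqref{eq: QS} cubic in $(b,\Psi)$ reads $\bq S^{[3]}\approx J_\ep$. By \eqref{eq: intertwine}, $\bq$ preserves the relation $\approx$. Hence $\bq J_\ep\approx0$, that is,
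\[
J_\ep(q(\partial)b,\Psi_2,\Psi_3)\approx0
\]
after polarization. Substitute $b=r\Psi_1$, which is allowed by \eqref{eq: intertwine}, and use \eqref{eq: q2 fermions} and \eqref{eq: J gauge}. This gives
\[
J_\ep(\xi\cdot\partial\,\Psi_1,\Psi_2,\Psi_3)\approx0.
\]
The quadratic forms $\xi^a(\ep)$ are linearly independent, so for generic $\ep$ the vector $\xi(\ep)$ avoids any given finite union of proper subspaces. Lemma \ref{lem: three point} shows that $J_\ep\approx0$ for generic $\ep$, and then for all $\ep$ by linearity.

\emph{Step 2: construction of $L$ and $T$.} Since $J_\ep$ has one derivative, Step 1 means that
\[
J_\ep=\ep^\alpha\partial_aC^a_\alpha(\Psi,\Psi,\Psi)+t(\ep,\Psi,\Psi)\cdot\sigma(\partial)\Psi,
\]
where $C$ and $t$ contain no derivatives. They are unique by Lemmata \ref{lem: currents}(i) and \ref{lem: symbol}(iii). They are therefore given by fixed linear maps applied to the coefficients of $J$. In particular they are real, Lorentz equivariant and smooth in $\phi$.

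Put
\[
c^{ab}_{\alpha\beta}:=\frac{\partial C^a_\alpha}{\partial\psi_b^\beta}+\frac{\partial C^b_\beta}{\partial\psi_a^\alpha}.
\]
Then \eqref{eq: C0} becomes $\partial_a\ep^\alpha\partial_b\ep^\beta c^{ab}_{\alpha\beta}\approx0$. Taking the Euler--Lagrange derivative in $\ep$, we see that $\partial_a(c^{ab}_{\alpha\beta}\partial_b\ep^\beta)$ lies in the ideal of the free equations. The coefficient of $\partial\partial\ep$ shows that $c^{ab}_{\alpha\beta}$ is skew in $a,b$. The coefficient of $\partial\ep$ shows that it is conserved. Thus $c^{ab}_{\alpha\beta}=0$ by Lemma \ref{lem: currents}(ii).

By the Poincar\'e lemma in the odd variables $\psi$, there is a unique quartic $L$ that vanishes at $\psi=0$ and satisfies $\partial L/\partial\psi_a^\alpha=C^a_\alpha$. Take this $L$ and $T=-t$. Their contribution to $\Delta_3$ is $\int(\nabla_a\ep^\alpha C^a_\alpha-t\cdot\sigma(\nabla)\Psi)$ plus terms linear in $F$. After an integration by parts it cancels all terms containing $\nabla\Psi$.
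\end{proof}

\subsection{The cubic terms without derivatives}
The following statement will be used three times, once for a gauging. We put $f=F$ in the ungauged theory and $f=(F,m)$ in a gauging, so that $N$ and $k$ are linear in $f$.

\begin{proposition}\label{prop: algebraic}
Suppose that $\Delta_3=\frac13\int j(\ep;\Psi,\Psi,\Psi)$, where $j(\ep;\cdot)\in\wedge^3\sU^*$ is linear in $\ep$ and in $f$, with coefficients depending on the undifferentiated bosons. Then:
\begin{enumerate}
\item[(i)] $X=K\vartheta+\mu E_\Psi$, with $\vartheta$ and $\mu$ as in Theorem \ref{thm: main} and independent of $m$;
\item[(ii)] $j$ does not involve the gravitino, that is, $j(\ep;\cdot)\in\wedge^3(\sS')^*$;
\item[(iii)] $j(\ep;k'\ep,\chi,\chi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Setting $m=0$ in $X$ and $\Delta_3$ gives the ungauged expressions. At a vacuum of the ungauged theory, \eqref{eq: consistency} reads $\int X\cdot\sigma(\partial)\Psi=0$. Lemma \ref{lem: gauge symmetries} provides $\vartheta$ and $\mu$, which are covariant because they are unique. The difference $X-K\vartheta-\mu E_\Psi$ has no derivatives of $\ep$ or $\Psi$, so
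\[
X=K\vartheta+\mu E_\Psi+Z\Psi.
\]
Here $Z=Z(\ep,\ep)\in\End\sU$ is linear in $f$, and we extend it to a symmetric bilinear function of two spinors.

The symmetry of $\mu$ gives $(\mu E_\Psi)\cdot E_\Psi=0$, and \eqref{eq: T1} gives $\int K\vartheta\cdot E_\Psi=-\int Q_\vartheta\Phi\cdot E_\Phi$. So \eqref{eq: consistency} becomes
\begin{equation}\label{eq: reduced}
\int j(\ep;K\ep,\Psi,\Psi)=\int\big(Z\Psi\cdot E_\Psi+y-Q_\vartheta\Phi\cdot E_\Phi\big).
\end{equation}
The only term with a derivative of $\Psi$ is $\sigma^a(Z\Psi,\nabla_a\Psi)$. Taking the Euler--Lagrange derivative in $\Psi$ shows that the forms $\sigma^a(Z\cdot,\cdot)$ are skew. Hence $Z$ takes values in the algebra $\fg$ of Lemma \ref{lem: g}, and $Z=(1\otimes z)\oplus z'$.

We can now integrate by parts, replacing $\sigma^a(Z\Psi,\nabla_a\Psi)$ with $-\frac12\sigma^a((\nabla_aZ)\Psi,\Psi)$. Both integrands in \eqref{eq: reduced} are then free of $\nabla\Psi$, so they agree pointwise. At a point where $E_\Phi=0$ we obtain
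\begin{equation}\label{eq: pointwise}
j(\ep;K\ep,\Psi,\Psi)=-\tfrac12\sigma^a((\nabla_aZ)\Psi,\Psi)+N(Z\Psi,\Psi).
\end{equation}
The values of $\ep$ and $\nabla\ep$ at such a point are arbitrary. By Lemma \ref{lem: bosons}(ii), so are those of $F$ and of the undifferentiated bosons. In a gauging we take $m\neq0$; the resulting algebraic identities extend to $m=0$ by continuity.

\emph{The terms with $\nabla\ep$.} These terms of \eqref{eq: pointwise} give
\begin{equation}\label{eq: j gravitino}
j(\ep;\zeta^{(a)},u,v)=-\sigma^a(Z(\ep,\zeta)u,v).
\end{equation}
In particular $j(\ep;\zeta_1^{(a)},\zeta_2^{(b)},\zeta_3^{(c)})=-\overline{z(\ep,\zeta_1)\zeta_2}\,\gamma^{abc}\zeta_3$. Since $j$ is alternating, $z(\ep,\zeta_1)\zeta_2=z(\ep,\zeta_2)\zeta_1$. Thus the trilinear form $\bar\zeta_3\gamma^0z(\ep,\zeta_1)\zeta_2$ is symmetric in $\zeta_1,\zeta_2$. By Lemma \ref{lem: g} it is skew in $\zeta_2,\zeta_3$. Such a form vanishes, so $z=0$.

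\emph{The mixed terms.} The Euler--Lagrange derivative of \eqref{eq: T1} in $\Psi$ shows that the expression $\sigma^a(u,\nabla_aK\ep)+N(u,K\ep)$ contains no derivatives of $\ep$. For $u=\chi\in\sS'$, the coefficient of $\nabla_a\ep$ gives
\begin{equation}\label{eq: Noether coupling}
N(\chi,\zeta^{(a)})=-\bar\chi\gamma^ak'\zeta.
\end{equation}
Set $\nabla\ep=0$ in \eqref{eq: pointwise} and take the part bilinear in $\psi$ and $\chi$. The term with $\nabla_aZ$ drops out, because $\nabla_aZ\in\fg$ is block diagonal. Since $z=0$, what remains is
\[
2j(\ep;k\ep,\zeta^{(a)},\chi)=-N(z'(\ep,\ep)\chi,\zeta^{(a)}).
\]
By \eqref{eq: j gravitino}, the left side is $2\bar\chi\gamma^az'(\ep,\zeta)k'\ep$. By \eqref{eq: Noether coupling}, the right side is $-\bar\chi\gamma^az'(\ep,\ep)k'\zeta$. Taking $\zeta=\ep$ we find
\begin{equation}\label{eq: Jacobi}
z'(\ep,\ep)\,k'\ep=0.
\end{equation}

Fix a real $\ep\neq0$ and write $z'_f$ for $z'(\ep,\ep)$ as a function of $f$. Polarizing \eqref{eq: Jacobi} gives
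\[
z'_{f_1}k'(f_2)\ep=-z'_{f_2}k'(f_1)\ep.
\]
By Lemma \ref{lem: free}, the map $f\mapsto k'(f)\ep$ is onto $\sS'$. So $z'_f$ vanishes when $k'(f)\ep=0$, and is a linear function $z'(w)$ of $w=k'(f)\ep$. Equation \eqref{eq: Jacobi} says that $z'(w)w=0$. Lemmata \ref{lem: g} and \ref{lem: unitary} give $z'=0$.

Thus $Z=0$, which is (i). Then \eqref{eq: j gravitino} gives (ii), and \eqref{eq: pointwise} gives (iii).
\end{proof}

\begin{proposition}\label{prop: Hartogs}
The ungauged theory admits a pair $(L,T)$ with $\Delta_3=0$.
\end{proposition}

\begin{proof}
Take the pair of Proposition \ref{prop: derivative} and apply Proposition \ref{prop: algebraic}. Fix $\phi$, complexify, and write $j_F$ to show the dependence on $F$. Polarizing (iii) in $F$ gives
\begin{equation}\label{eq: polarized}
j_{F_1}(\ep;k'(F_2)\ep,u,v)=-j_{F_2}(\ep;k'(F_1)\ep,u,v),\qquad u,v\in\sS'_\CC.
\end{equation}
Let $\mathcal{Y}:=\{\ep\in\sS_\CC\mid\xi(\ep)=0\}$. For $\ep\notin\mathcal{Y}$ the map $F\mapsto k'(F)\ep$ is onto. By \eqref{eq: polarized}, $j_F(\ep;\cdot)$ vanishes when $k'(F)\ep=0$. Hence the formula
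\begin{equation}\label{eq: quartic}
\ell_\ep(k'(F)\ep,u,v,w):=j_F(\ep;u,v,w)
\end{equation}
defines a quadrilinear form $\ell_\ep$ on $\sS'_\CC$. It is alternating, again by \eqref{eq: polarized}.

A holomorphic family of surjections has local holomorphic right inverses, so $\ep\mapsto\ell_\ep$ is holomorphic on $\sS_\CC\setminus\mathcal{Y}$. Both $k'(F)\ep$ and $j_F$ are linear in $\ep$, so $\ell_{s\ep}=\ell_\ep$ for $s\neq0$.

The quadratic form $\xi^0$ has rank at least four and is therefore irreducible. The form $\xi^1$ is not a multiple of it. Thus $\mathcal{Y}$ has codimension at least two. A holomorphic function extends across an analytic set of codimension at least two \cite[Ch.~7]{GR84}, so $\ell_\ep$ extends to an entire function of $\ep$. Being invariant under scaling, it equals its value $\ell$ at the origin.

By \eqref{eq: quartic} with a fixed real $\ep\neq0$, the form $\ell$ is real and smooth in $\phi$. It is Lorentz invariant because it is unique. Finally,
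\[
\Delta_3=\tfrac13\int\ell(k'\ep,\chi,\chi,\chi)=\tfrac1{12}\,Q_-\int\ell(\chi,\chi,\chi,\chi).
\]
Replacing $L$ with $L-\frac1{12}\ell(\chi,\chi,\chi,\chi)$ gives $\Delta_3=0$.
\end{proof}

\subsection{The quintic terms, closure and uniqueness}
\begin{proof}[End of the proof of Theorem \ref{thm: main}]
Take $(L,T)$ with $\Delta_3=0$. Proposition \ref{prop: algebraic} applies with $j=0$ and gives $X=K\vartheta+\mu E_\Psi$. Equation \eqref{eq: reduced} reduces to
\[
\int(Q_+^2\Phi-Q_\vartheta\Phi)\cdot E_\Phi=0.
\]
The integrand has no derivatives of $\Psi$, so it vanishes pointwise. By Lemma \ref{lem: bosons}(i), $Q_+^2\Phi-Q_\vartheta\Phi=\delta_{\Lambda'}\Phi$ for some $\Lambda'$ of type $\ep\ep\Psi\Psi$.

Let $W$ be the left side of \eqref{eq: closure} minus the right side. We have just shown that $W\Phi=0$ and that $W\Psi$ has no term linear in $\Psi$. So $W\Psi=w$ is of order zero and of type $\ep\ep\Psi^3$. Apply $W$ to $S$. The bosonic gauge transformations annihilate $S$, because $L$ is covariant. So does the last term of \eqref{eq: closure}, because $\mu$ is symmetric. Since $QS=\Delta_5$, the term $Q_\vartheta S$ has degree six in $\Psi$. The part of degree four is therefore
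\begin{equation}\label{eq: quintic}
Q_-\Delta_5=\int w\cdot E_\Psi.
\end{equation}

Write $\Delta_5=\int\ep^\alpha h_\alpha$, where $h_\alpha$ is a quintic polynomial in $\Psi$ with coefficients depending on $\phi$. Evaluate \eqref{eq: quintic} at a vacuum, take the Euler--Lagrange derivative in $\ep^\beta$, and then let $\ep$ be constant. The result is
\[
-\ep^\alpha\,\partial_a\frac{\partial h_\alpha}{\partial\psi_a^\beta}=\frac{\partial w}{\partial\ep^\beta}\cdot\sigma(\partial)\Psi.
\]
By Lemma \ref{lem: currents}(i), $h_\alpha$ does not depend on $\psi$. Then $w=0$ by Lemma \ref{lem: symbol}(iii), which proves \eqref{eq: closure}.

Now \eqref{eq: quintic} says that the derivative of $\ep^\alpha h_\alpha(\chi)$ in the direction $k'(F)\ep$ vanishes for all $F$. For real $\ep\neq0$ these directions fill $\sS'$. Hence $h_\alpha=0$, and $(L,T)$ is a completion.

For uniqueness, let $(L,T)$ now denote the difference of two completions. Then
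\[
Q_-\int L+\int T\cdot E_\Psi=0.
\]
At a vacuum this says that $\partial L/\partial\psi_a^\alpha$ is a conserved cubic current. As above, $L$ does not depend on $\psi$ and $T=0$. The derivative of $L$ along $k'(F)\ep$ then vanishes for all $F$, so $L=0$.
\end{proof}

\begin{remark}\label{rem: symmetries}
Consider a change of variables that acts on $\phi$ and $A$ without derivatives, acts on $\Psi$ and $\ep$ by $\phi$-dependent linear maps, and carries one truncated supergravity to another. It carries the completion to the completion, by uniqueness. Hence the local completions glue over any scalar manifold, and $L$ is invariant under every rigid symmetry of this kind.
\end{remark}

\begin{remark}
Take $\Phi=e$, $\sS'=0$, $N=0$, $k=0$ and $Q_+e^a$ a suitable multiple of $\bar\ep\gamma^a\psi$. This is a truncated supergravity for every $D$ and $\sS$, because $\gamma^{abc}\nabla_b\nabla_c\ep$ is proportional to the Einstein tensor contracted with $\gamma_b\ep$. The condition $n_B=n_F$ reads $\dim\sS=D$. It singles out $N=1$, $D=4$ supergravity, the second-order form of the theory studied in \cite{CFR25,CFR26}. In eleven dimensions, once the lowest-order checks of \cite{CJS78} are done, all remaining cancellations follow from $44+84=128$.
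\end{remark}

\section{The completion of gauged supergravity}\label{sec: gauged}

\begin{theorem}\label{thm: gauged}
Let $(L,T)$ be the completion of a truncated supergravity with $n_B=n_F$. Then $(L,T)$ is also a completion of each of its gaugings, for every $m$. Equation \eqref{eq: closure} holds on $e,\phi,A$ and $\Psi$, with $G^m$ in place of $G$ and with the same $\Lambda'$, $\vartheta$ and $\mu$.
\end{theorem}

\begin{proof}
The functional $S_4$ depends only on $e$, $\phi$ and $\Psi$, and $Q_+$ acts on these fields independently of $m$. So $\Delta_5$ is the same as in the ungauged theory, where it vanishes. The part of $\Delta_3$ independent of $m$ vanishes too. What remains is
\[
\Delta_3=m\Big(\tfrac12\,Q_+\int N_1(\Psi,\Psi)+\int k_1\ep\cdot\frac{\partial L}{\partial\Psi}\Big)=:\tfrac m3\int j_1(\ep;\Psi,\Psi,\Psi),
\]
where $j_1$ depends only on the undifferentiated fields.

Proposition \ref{prop: algebraic} applies with $j=mj_1$. It shows that $j_1$ does not involve the gravitino and that
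\[
j_1\big(\ep;k'(F,m)\ep,\chi,\chi\big)=0\qquad\text{for all $F$ and all $m\neq0$.}
\]
For real $\ep\neq0$ and fixed $m$, the affine map $F\mapsto k'(F,m)\ep$ is onto $\sS'$. Hence $j_1=0$ and $QS=0$.

For closure, the terms of lowest degree in $\Psi$ are given by Definition \ref{def: gauging}(2) on the bosons and by Proposition \ref{prop: algebraic}(i) on the fermions. The terms of the next degree do not depend on $m$, and there are no others.
\end{proof}

\begin{corollary}\label{cor: maximal}
Consider the maximal gauged supergravities in $D=5$ \cite{dWST05}, in $D=7$ \cite{SW05}, and in $D=4$ in an electric frame \cite{dWST07}, for any embedding tensor satisfying the linear and quadratic constraints. Each of them is exactly gauge invariant and locally supersymmetric when its higher-fermion terms are taken to be those of the ungauged theory.
\end{corollary}

\begin{proof}
We use the following results of the cited papers, with $m$ the gauge coupling. For each such embedding tensor they give a gauge invariant action $S_0+S_2$ and transformation rules that satisfy \eqref{eq: T1}. At lowest order in the fermions, the commutator on the bosons is a bosonic gauge transformation. The only exception is a term proportional to the first-order field equations, on the two-forms in $D=5$ and on the three-forms in $D=7$.

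Fix the local R-symmetry by a choice of coset representative. At $m=0$ we obtain a truncated supergravity with $n_B=n_F=128$.

In $D=4$ every gauging has an electric frame, and in that frame there are no fields $B$ \cite[Sect.~2.1--2.2]{dWST07}. In $D=5$ the two-forms occur only contracted with the skew tensor $Z^{MN}$ of \cite{dWST05}. In $D=7$ the three-forms occur only contracted with the symmetric tensor $Y_{MN}$ of \cite{SW05}. Let $B$ be these forms modulo the kernel of that tensor. Their kinetic term is a nonzero multiple of $m\,B\wedge dB$, paired by the same tensor, which is nondegenerate on the quotient. Thus Definition \ref{def: gauging} is satisfied, and Theorem \ref{thm: gauged} gives supersymmetry.

The gauge group acts on $\phi$ and $\Psi$ pointwise, through rigid symmetries of the ungauged truncated theory. These preserve $L$ by Remark \ref{rem: symmetries}. Since $L$ contains no derivatives, $S_4$ is gauge invariant.
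\end{proof}

\section{Summary}

We have shown that, for two-derivative theories in dimension at least four, the only obstruction to the Noether procedure beyond the lowest order is the integer $n_F-n_B$. When it vanishes, the higher-fermion terms are obtained by linear algebra. Those containing a gravitino come from Proposition \ref{prop: derivative}, and the remaining ones from \eqref{eq: quartic}, evaluated at a single real spinor. Gaugings and massive deformations leave them unchanged.

The exactly invariant action and the algebra \eqref{eq: closure} are the input for BV and BFV constructions such as those of \cite{CFR25,CFR26}. We have not carried out those constructions here. The lowest-order conditions remain hypotheses, to be checked or quoted for each theory. Our results do not cover self-dual forms, higher-derivative terms or $D\leq3$.

\appendix

\section{Lemmata on the free equations}\label{app: tools}

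\begin{lemma}\label{lem: symbol}
\begin{enumerate}
\item[(i)] There are matrices $\Pi(p)$ and $\tau(p)$, linear in $p$, such that $\Pi(p)\sigma(p)=p^2+\kappa(p)\tau(p)$.
\item[(ii)] If $p^2\neq0$, then $\ker\sigma(p)=\im\kappa(p)$. Every polynomial solution of $\sigma(p)u(p)=0$ is $\kappa(p)\zeta(p)$ for a unique polynomial $\zeta$.
\item[(iii)] The maps $\sigma^a$ have no common kernel. Dually, the map $\sU^D\to\sU^*$, $(w_a)\mapsto\sigma^aw_a$, is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\sS'$, statement (i) is the Clifford relation. For the gravitino put $\rho_{ac}=p_au_c-p_cu_a$, so that the components of $\sigma(p)u$ are $\frac12\gamma^{abc}\rho_{ac}$. Contracting with $\gamma_b$ gives $\pm\frac12(D-2)\gamma^{ac}\rho_{ac}$. Expanding $\gamma^b\gamma^{ac}$ then shows that $\gamma^a\rho_{ac}=p_a\gamma^au_c-p_c\gamma^au_a$ is a constant linear function of $\sigma(p)u$. Multiplication by $p_b\gamma^b$ gives (i).

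The first claim of (ii) follows from (i) and $\sigma\kappa=0$. A polynomial solution therefore has $u'=0$ and $p_au_b=p_bu_a$, which gives the second claim. For (iii), note that $\im\kappa(p)\cap\im\kappa(\tilde p)=0$ when $p$ and $\tilde p$ are independent.
\end{proof}

\begin{lemma}\label{lem: g}
Let $\fg$ be the set of $Z\in\End\sU$ such that all the forms $\sigma^a(Z\cdot,\cdot)$ are skew. Every $Z\in\fg$ has the form $(1\otimes z)\oplus z'$, where $z\in\End\sS$ and $z'\in\End\sS'$ commute with all $\gamma^{ab}$ and are skew for all the forms $\bar x\gamma^ay$.

In particular, give $\sS$ and $\sS'$ the Euclidean product $\bar x\gamma^0y$ and the orthogonal complex structure $\gamma^{12}$, and give $\sU\cong\sS^D\oplus\sS'$ the direct sum of these structures. Then $z$, $z'$ and $Z$ are skew and complex linear.
\end{lemma}

\begin{proof}
Since $\sigma(p)Z=-Z^t\sigma(p)$, the map $Z$ preserves $\ker\sigma(p)=p\otimes\sS$ for $p^2\neq0$. By continuity it preserves $p\otimes\sS$ for all $p$. Applying this to basis covectors and their sums gives $Z=1\otimes z$ on $V^*\otimes\sS$.

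For $u\in V^*\otimes\sS$ and $\chi\in\sS'$ we have $\sigma^a(u,Z\chi)=-\sigma^a(Zu,\chi)=0$. So $Z$ preserves $\sS'$, by Lemma \ref{lem: symbol}(iii).

The defining condition now reads $z^t\gamma^{abc}=-\gamma^{abc}z$ and $(z')^t\gamma^a=-\gamma^az'$. Hence $z'$ commutes with $(\gamma^a)^{-1}\gamma^b$. Likewise $z$ commutes with $(\gamma^{abc})^{-1}\gamma^{abd}=\pm\gamma^{cd}$ for distinct $a,b,c,d$. As $D\geq4$, it commutes with every $\gamma^{cd}$. Finally, $\gamma^{abc}=\gamma^a\gamma^{bc}$ for distinct indices gives $z^t\gamma^a=-\gamma^az$.
\end{proof}

\begin{lemma}\label{lem: unitary}
Let $H$ be a Euclidean space with an orthogonal complex structure $I$. Let $Z\colon H\to\End H$ be a real linear map whose values are skew and commute with $I$. If $Z(w)w=0$ for all $w$, then $Z=0$.
\end{lemma}

\begin{proof}
We have $Z(Iw)v=-Z(v)Iw=-IZ(v)w=IZ(w)v$. So $Z(Iw)=IZ(w)$ is a product of two commuting skew operators, and is symmetric. It is also skew, hence zero.
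\end{proof}

A current $c^a(\Psi)$ without derivatives is called \emph{conserved} if $\partial_ac^a$ lies in the ideal of the free equations.

\begin{lemma}\label{lem: currents}
\begin{enumerate}
\item[(i)] A conserved current $c^a\in\wedge^n\sU^*$ with $n\geq3$ vanishes.
\item[(ii)] If $c^{ab}=-c^{ba}\in\wedge^2\sU^*$ is conserved for each $b$, then $c^{ab}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial_ac^a=n\,c^a(\partial_a\Psi,\Psi,\dots,\Psi)$, conservation means that
\[
c^a(u,v_1,\dots,v_{n-1})=\sigma^a\big(u,t(v_1,\dots,v_{n-1})\big)
\]
for some alternating $\sU$-valued form $t$. As $c^a$ is alternating, $t(\cdot,v_2,\dots,v_{n-1})\in\fg$.

For (i), fix $v_3,\dots,v_{n-1}$ and apply Lemmata \ref{lem: g} and \ref{lem: unitary} to $Z(w)=t(\cdot,w,v_3,\dots,v_{n-1})$.

For (ii), we have $c^{ab}=\sigma^aZ^b$ with $Z^b\in\fg$, and skewness in $a,b$ gives $\sigma(p)\,p_bZ^b=0$. For $p^2\neq0$ the image of $p_bZ^b$ thus lies in $p\otimes\sS$. By the form of the elements of $\fg$, this forces $p_bZ^b=0$.
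\end{proof}

\begin{lemma}\label{lem: gauge symmetries}
Let $X$ be a $\sU$-valued expression with constant coefficients, quadratic in $\ep$, linear in $\Psi$ and with exactly one derivative. Suppose that $\int X\cdot\sigma(\partial)\Psi=0$. Then
\[
X=\kappa(\partial)\vartheta+\mu\,\sigma(\partial)\Psi
\]
for a unique $\vartheta$ of type $\ep\ep\Psi$ and a unique $\mu$ of type $\ep\ep$. Moreover $\mu$ is symmetric.
\end{lemma}

\begin{proof}
There is a unique decomposition
\[
X=\alpha^a(\ep,\ep)\partial_a\Psi+\partial_a\big(\beta^a(\ep,\ep)\Psi\big)+\nu^a(\ep,\partial_a\ep)\Psi,
\]
with $\nu^a$ skew in its two arguments. Polarize the hypothesis and insert plane waves. Let $p$ and $\tilde p$ be the momenta of the two fermions, and let $l$ be half the difference of the momenta of the two parameters. These three are independent, and the hypothesis reads
\[
\sigma(\tilde p)\big(\alpha(p)-\beta(\tilde p)+\nu(l)\big)=\big(\alpha(\tilde p)-\beta(p)+\nu(l)\big)^t\sigma(p).
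\]
We use Lemma \ref{lem: symbol} on each homogeneous part. The terms in $\tilde p\,l$ give $\nu=0$. The terms in $\tilde p\tilde p$ give $\sigma(\tilde p)\beta(\tilde p)=0$, so $\beta(\tilde p)$ is $\kappa(\tilde p)$ times a unique constant matrix.

The terms in $p\tilde p$ give $\sigma^b\alpha^a=(\alpha^b)^t\sigma^a$. Hence $\sigma^aw_a=0$ implies $\alpha^aw_a=0$, and $\alpha^a=\mu\sigma^a$ for a unique $\mu$. Then $\sigma^b\mu\sigma^a=\sigma^b\mu^t\sigma^a$, so $\mu=\mu^t$.
\end{proof}

\begin{lemma}\label{lem: bosons}
\begin{enumerate}
\item[(i)] In the ungauged theory, let $Y$ be a variation of $\Phi$ depending only on undifferentiated fields. If $Y\cdot E_\Phi=0$ identically, then $Y$ is a Lorentz rotation of $e$.
\item[(ii)] In the ungauged theory, or in a gauging with $m\neq0$, any values of $\Phi$ and $F$ at a point are taken by a configuration with $E_\Phi=0$ at that point.
\end{enumerate}
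\end{lemma}

\begin{proof}
Second derivatives occur only in the equations of $(e,\phi,A)$, and they occur linearly. Their symbol is the free symbol $\sigma_B(p)$, up to the substitution $\delta A^I\mapsto\delta A^I\pm P^I_J(A)\wedge\delta A^J$, which is unipotent. For $p^2\neq0$ the kernel of $\sigma_B(p)$ consists of the pure gauge plane waves. A vector lying in this kernel for all such $p$ is a Lorentz rotation. This proves (i).

Dually, the second derivatives of $(e,\phi,A)$ map onto the annihilator of the Lorentz rotations. The equations of these fields take values in this annihilator, by Lorentz invariance. For (ii), first choose the derivatives of $B$ so that $E_B=0$, using Definition \ref{def: gauging}(3). Then choose the second derivatives of the other fields so as to solve their equations.
\end{proof}

\section{The module of free fermionic solutions}\label{app: module}

We use two standard facts of commutative algebra. Let $\cK$ be a bounded complex of finitely generated free modules over a polynomial ring over $\CC$, in nonnegative homological degrees. For each prime $\fp$, suppose that the fibre of $\cK$ over the residue field at $\fp$ has no homology above degree $h(\fp)$. Then $\cK_\fp$ is homotopy equivalent to a free complex of length at most $h(\fp)$.
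\begin{enumerate}
\item[(a)] If $h(\fp)\leq\hgt\fp$ for all $\fp$, then $\cK$ is a resolution of $H_0(\cK)$. This is the acyclicity lemma of Peskine and Szpiro \cite[Lemma~20.11]{Eis95}, applied at a minimal prime of the support of the higher homology.
\item[(b)] In that case $\operatorname{depth}H_0(\cK)_\fp\geq\hgt\fp-h(\fp)$, by the Auslander--Buchsbaum formula \cite[Thm.~19.9]{Eis95}. In particular $\fp$ is not an associated prime if $h(\fp)<\hgt\fp$.
\end{enumerate}

Let $\cK(p)$ be the complex of $\CC[p]$-modules
\[
\sS\otimes\CC[p]\xrightarrow{\ \kappa(p)\ }\sU\otimes\CC[p]\xrightarrow{\ \sigma(p)\ }\sU^*\otimes\CC[p]
\]
in degrees $2,1,0$, and let $\cM:=H_0(\cK(p))$. This is the module of linear differential expressions in $\Psi$ with constant coefficients, modulo the free equations. By Lemma \ref{lem: symbol} we may take
\begin{equation}\label{eq: h}
h=0\ \text{ where } p^2\neq0,\qquad h=1\ \text{ where } p^2=0,\ p\neq0,\qquad h=2\ \text{ at } p=0.
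\end{equation}

\begin{lemma}\label{lem: plane waves}
Let $w(p)\in\End\sU_\CC$ be linear in $p$, and suppose that it maps $\ker\sigma(p)$ into $\im\kappa(p)$ for all complex $p\neq0$. Then $w(p)=\kappa(p)\vartheta+\mu\sigma(p)$ for constant matrices $\vartheta$ and $\mu$.
\end{lemma}

\begin{proof}
By (a), (b) and \eqref{eq: h}, the only possible associated primes of $\cM$ are $(0)$ and $(p^2)$, and the depth of $\cM$ at the origin is at least $D-2\geq2$.

We claim that a polynomial covector $x(p)$ that vanishes on $\ker\sigma(p)$ for all $p\neq0$ is zero in $\cM$. Any covector with $x\kappa=0$ satisfies $p^2x=x\Pi\sigma$, so its class is killed by $p^2$. This applies to the given $x$ and to every representative of a torsion class. Over the discrete valuation ring $\CC[p]_{(p^2)}$, the localization of $\cM$ is thus the sum of a free module and a module killed by $p^2$, and $x$ lies in the second summand. That summand injects into the fibre at $(p^2)$. The class of $x$ in this fibre is zero, because $x(p)\in\im\sigma(p)$ for all null $p\neq0$. Hence $x$ vanishes in the localizations at all associated primes, and the claim follows.

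Apply the claim to the components of $w$. In $\cM$ we get $w'=0$ and $p_aw_b=p_bw_a$. Since the depth is at least two, the first Koszul cohomology of $(p_a)$ with values in $\cM$ vanishes \cite[Thm.~17.4]{Eis95}. So $w_a=p_a\vartheta$ in $\cM$. By homogeneity $\vartheta$ can be taken constant, and then $w-\kappa\vartheta=\mu\sigma$ with $\mu$ constant.
\end{proof}

Trilinear differential expressions in $\Psi_1,\Psi_2,\Psi_3$ with constant coefficients, modulo the free equations and total derivatives, form the module
\[
\cM_3:=(\cM\otimes\cM\otimes\cM)/(p_1+p_2+p_3).
\]
Here $p_i$ is the momentum of $\Psi_i$. The base ring $\CC[p_1,p_2,p_3]/(p_1+p_2+p_3)$ is a polynomial ring in $2D$ variables.

\begin{lemma}\label{lem: three point}
Multiplication by $\xi\cdot p_1$ is injective on $\cM_3$ for all $\xi\in V_\CC$ outside a finite union of proper linear subspaces.
\end{lemma}

\begin{proof}
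We have $\cM_3=H_0\big(\cK(p_1)\otimes\cK(p_2)\otimes\cK(p_3)\big)$, the tensor product being taken over the base ring. By the K\"unneth formula, we may take for $h(\fp)$ the sum of the three values \eqref{eq: h} at the generic point of $\fp$. There are three cases.
\begin{itemize}
\item No momentum vanishes. Then $h(\fp)$ is the number of the $p_i^2$ lying in $\fp$. The product of two null cones is irreducible and $p_1\cdot p_2$ does not vanish on it, so $p_1^2,p_2^2,p_3^2$ form a regular sequence in any order. Hence $h(\fp)\leq\hgt\fp$.
\item Exactly one momentum vanishes, and the other two are opposite. If they are not null, then $h(\fp)=2<D\leq\hgt\fp$. If they are null, then $h(\fp)=4<D+1\leq\hgt\fp$.
\item All momenta vanish. Then $h(\fp)=6<2D=\hgt\fp$.
\end{itemize}
By (a) and (b), no associated prime of $\cM_3$ contains all components of $p_1$. For each of the finitely many associated primes $\fp$, the vectors $\xi$ with $\xi\cdot p_1\in\fp$ therefore form a proper subspace. Outside the union of these subspaces, $\xi\cdot p_1$ is not a zero divisor.
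\end{proof}

\end{document}
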